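\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\from}{\colon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{roadmap}{Roadmap}

\title[A short proof of the strong geometric lemma]{A short proof of the strong geometric lemma in higher Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chousionis, Li, and Young that intrinsic Lipschitz graphs in $\H_n$, $n\ge 2$, satisfy the strong geometric lemma. The horizontal normal of such a graph is bounded, so its oscillation satisfies a Carleson estimate. Integration by parts and a single commutator transfer this estimate to the $\beta$--numbers. The proof needs neither slicing nor any form of Dorronsoro's theorem.
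\end{abstract}

\maketitle

\section{Introduction}

The $\beta$--numbers of Jones \cite{Jones} record how far a set is from being flat in each ball. For a Lipschitz graph in Euclidean space, a theorem of Dorronsoro \cite{Dor} shows that their squares satisfy a Carleson condition. This estimate, called the strong geometric lemma, characterizes uniformly rectifiable sets among Ahlfors regular ones \cite{DS}.

In the Heisenberg group $\H_n$, the role of Lipschitz hypersurfaces is played by the intrinsic Lipschitz graphs of Franchi, Serapioni, and Serra Cassano \cite{FSS06}, and the flat models are the vertical planes. For $\Gamma\subset\H_n$, $p\in \H_n$, and $r>0$, one sets
\begin{equation}\label{eq:beta}
\beta_\Gamma(p,r)^2=\inf_{L}\; r^{-2n-1}\int_{B(p,r)\cap\Gamma}\left(\frac{d(q,L)}{r}\right)^2\ud\cH^{2n+1}(q),
\end{equation}
with the infimum taken over vertical planes. Chousionis, F\"assler, and Orponen \cite{CFO} proved a weak geometric lemma for intrinsic Lipschitz graphs. Chousionis, Li, and Young then obtained the strong one.

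\begin{thm}[{\cite[Theorem 1.2]{CLY1}}]\label{thm:main}
Suppose that $n\ge2$ and $0<\lambda<1$. Every intrinsic $\lambda$--Lipschitz graph $\Gamma\subset\H_n$ satisfies
\begin{equation}\label{eq:main}
\int_0^R\int_{B(p_0,R)\cap\Gamma}\beta_\Gamma(p,r)^2\ud\cH^{2n+1}(p)\frac{\ud r}{r}\lesssim_{n,\lambda}R^{2n+1}
\end{equation}
for all $p_0\in\H_n$ and $R>0$.
\end{thm}

The theorem is false in $\H_1$, where the sharp exponent is $4$ rather than $2$ \cite{CLY2,CLY3}. For $n\ge 2$, it is an input to recent work of Cao \cite{Cao} and Cao--Du \cite{CaoDu} on harmonic measure and bounded harmonic functions.

The only earlier proof that we know of is the one in \cite{CLY1}. It writes $\Gamma$ as a graph in $2n$ directions and slices each parametrizing function into Lipschitz functions on copies of $\H_{n-1}$. The slices are handled by the Dorronsoro theorem of F\"assler and Orponen \cite{FO}. To reassemble them, one compares the different parametrizations and uses an inequality for slice-affine functions, proved with wavelets. Orponen \cite{Or} gave a related slicing argument in $\R^n$.

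The purpose of this note is to prove Theorem~\ref{thm:main} without any of these steps. We work instead with the horizontal normal $\nu$ of $\Gamma$. Let $\alpha(p,r)$ measure the oscillation of $\nu$ on $B(p,r)$, tested against Lipschitz functions of mean zero. Since $\nu$ is bounded, almost orthogonality shows that $\alpha^2$ satisfies a Carleson condition. Now let $a$ be an average of $\nu$ over the ball. By the Gauss--Green formula, the region above $\Gamma$ is invariant, weakly and up to an error of order $\alpha$, in each horizontal direction orthogonal to $a$. When $n\ge2$, the vertical direction is the commutator of two such directions, so the region is almost invariant along a whole vertical plane. It follows that the local centers of mass of $\Gamma$ lie close to a translate $L$ of that plane. Summing over scales gives the pointwise bound
\begin{equation}\label{eq:pointwise}
\frac{d(q,L)}{r}\lesssim\alpha(p,Kr)+\sum_{k=0}^\infty2^{-k}\alpha(q,2^{-k}Kr),\qquad q\in B(p,r)\cap\Gamma,
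\end{equation}
for a constant $K$, and \eqref{eq:main} follows by integration. Only textbook measure theory and calculus are used without proof.

Several of the ideas come from elsewhere. The argument is a quantitative form of the step in De Giorgi's blow-up theorem which shows that a set with constant normal is a half-space; for $\H_n$, see \cite{FSS01}. The fact that a horizontal hyperplane generates the center when $n\ge2$ is familiar from the regularity theory of perimeter minimizers \cite{Monti,PSV}. The numbers $\alpha$ are the coefficients of Wilson's intrinsic square function \cite{Wilson} applied to $\nu$, and they are close in spirit to Tolsa's $\alpha$--numbers \cite{Tolsa}. Telescoping over scales is a standard step in proofs of Dorronsoro's theorem. Our contribution is to bound the $\beta$--numbers directly in terms of $\alpha$, through Proposition~\ref{prop:centers} below.

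\begin{roadmap}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:normal} constructs the normal, and Section~\ref{sec:alpha} proves the Carleson estimate for $\alpha$. The results of these sections are standard, and we include their proofs to keep the argument complete. In Section~\ref{sec:main}, we deduce Theorem~\ref{thm:main} from an estimate on centers of mass, which is proved in Section~\ref{sec:centers}.
\end{roadmap}

\section{Preliminaries}\label{sec:prelims}

Throughout, $m=2n+1$ and balls are open. Implicit constants depend only on $n$ and $\lambda$, unless a subscript shows a further dependence.

The group $\H_n$ is $\R^{2n}\times\R$ with the product
$$(u,z)(u',z')=\bigl(u+u',z+z'+\tfrac12\Omega(u,u')\bigr),\qquad \Omega(u,u')=\sum_{i=1}^n(x_iy_i'-x_i'y_i),$$
where $u=(x_1,\dots,x_n,y_1,\dots,y_n)$. Left and right translations preserve Lebesgue measure, which is the measure understood when none is shown. Put $\pi(u,z)=u$ and $\delta_r(u,z)=(ru,r^2z)$. We identify $w\in\R^{2n}$ with the \emph{horizontal vector} $(w,0)$ and write $w^t=tw$. The Euclidean inner product is written $w\cdot w'$. Let $Y$ and $Z$ be the coordinate vectors corresponding to $y_n$ and $z$. A \emph{vertical plane} is the preimage under $\pi$ of an affine hyperplane in $\R^{2n}$.

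Let $d$ be the Carnot--Carath\'eodory metric and let $\|h\|=d(\zero,h)$. This metric is left-invariant and is scaled by $r$ under $\delta_r$. We have $|\pi(h)|\le\|h\|$, with equality when $h$ is horizontal.

For $e\in\R^{2n+1}$, let $\partial_e$ be the Euclidean directional derivative. The norms $\|\cdot\|_{C^k}$ are also Euclidean. The left-invariant derivative along a horizontal vector $w$ is
\begin{equation}\label{eq:D}
D_w\Phi(h)=\frac{\mathrm{d}}{\mathrm{d}t}\Phi(hw^t)\Big|_{t=0}=\partial_w\Phi(h)+\tfrac12\Omega(\pi(h),w)\,\partial_Z\Phi(h).
\end{equation}
It is linear in $w$, and
\begin{equation}\label{eq:commutator}
D_wD_{w'}-D_{w'}D_w=\Omega(w,w')\,\partial_Z.
\end{equation}
The Lipschitz constant of a smooth function $\Phi$ with respect to $d$ is $\sup_{|w|=1}\|D_w\Phi\|_\infty$.

Let $V_0=\{y_n=0\}$ and define $\Pi\from\H_n\to V_0$ by $\Pi(h)=hY^{-y_n(h)}$. Then $\Pi$ commutes with $\delta_r$, and $\Pi(hY^t)=\Pi(h)$, so $\Pi(ph)=\Pi(p\Pi(h))$. The bijection $(v,t)\mapsto vY^t$ from $V_0\times\R$ to $\H_n$ preserves Lebesgue measure. For each $p\in \H_n$, so does the bijection $v\mapsto\Pi(pv)$ of $V_0$. Indeed, in coordinates, each of these maps changes the horizontal variables by at most a translation and adds a function of them to $z$. On $V_0$, the dilation $\delta_r$ multiplies Lebesgue measure by $r^m$.

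Finally, let $\Cone_\lambda=\{h:|y_n(h)|>\lambda\|h\|\}$. A set $\Gamma\subset\H_n$ is an \emph{intrinsic $\lambda$--Lipschitz graph} if $p\Cone_\lambda$ misses $\Gamma$ for each $p\in\Gamma$, that is, if
\begin{equation}\label{eq:cone}
|y_n(p^{-1}q)|\le\lambda\, d(p,q)\qquad\text{for all }p,q\in\Gamma.
\end{equation}

\section{Epigraphs and normals of intrinsic Lipschitz graphs}\label{sec:normal}

We first extend $\Gamma$ to a graph over all of $V_0$; compare \cite{FSS11} and \cite[Theorem 27]{NY}. Let $C=\{h:y_n(h)>\lambda\|h\|\}$, so that $\Cone_\lambda=C\cup C^{-1}$.

\begin{lemma}\label{lem:extend}
Let $\Gamma$ be a nonempty intrinsic $\lambda$--Lipschitz graph and let $E=\Gamma C$. Then $EC\subset E$, the boundary $\partial E$ is an intrinsic $\lambda$--Lipschitz graph containing $\Gamma$, and there is a Borel function $f\from V_0\to\R$ with
$$E=\{vY^t:v\in V_0,\ t>f(v)\},\qquad \partial E=\{vY^{f(v)}:v\in V_0\}.$$
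\end{lemma}

\begin{proof}
The set $C$ is open and contains $Y^t$ for $t>0$, and $CC\subset C$ by the triangle inequality. Hence $E$ is open and $\overline{E}C=EC\subset E$. In particular, $(\partial E)C$ misses $\partial E$, so $\partial E$ satisfies \eqref{eq:cone}. Moreover, $h\in\partial E$ if and only if $h\notin E$ and $hY^t\in E$ for all $t>0$. Since $\Gamma\cap E=\emptyset$ by \eqref{eq:cone}, this shows that $\Gamma\subset\partial E$.

Fix $p\in\Gamma$ and $v\in V_0$. Because $\lambda<1$, both $p^{-1}vY^t$ and $Y^tv^{-1}p$ lie in $C$ when $t$ is large. For such $t$ we have $vY^t\in E$, and $vY^{-t}\notin E$ since otherwise $p\in EC\subset E$. Thus $\{t:vY^t\in E\}$ is an interval $(f(v),\infty)$ with $f(v)\in\R$. As $E$ is open, $f$ is upper semicontinuous.
\end{proof}

Enlarging $\Gamma$ can only increase the left side of \eqref{eq:main}, so \emph{from now on we assume that $\Gamma=\partial E$.} Let $\mu$ be the measure on $\Gamma$ obtained by pushing forward Lebesgue measure under $v\mapsto vY^{f(v)}$. By Fubini's theorem,
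\begin{equation}\label{eq:fubini}
\int_{\H_n}\Phi=\int_\Gamma\int_{\R}\Phi(hY^t)\ud t\ud\mu(h),\qquad
\int_E\Phi=\int_\Gamma\int_0^\infty\Phi(hY^t)\ud t\ud\mu(h).
\end{equation}
For $p\in\Gamma$, the map $q\mapsto\Pi(p^{-1}q)=\Pi(p^{-1}\Pi(q))$ sends $\mu$ to Lebesgue measure on $V_0$. By \eqref{eq:cone} and the triangle inequality,
\begin{equation}\label{eq:proj}
(1-\lambda)d(p,q)\le\|\Pi(p^{-1}q)\|\le2d(p,q)\qquad\text{for }p,q\in\Gamma.
\end{equation}
Consequently,
\begin{equation}\label{eq:regular}
\mu(B(p,r))\approx r^m\qquad\text{for }p\in\Gamma,\ r>0,
\end{equation}
and the upper bound holds for balls with any center. A Borel measure on $\Gamma$ satisfying \eqref{eq:regular} is comparable to $\cH^m|_\Gamma$ (see, e.g., \cite[Theorem 2.4.3]{AT}), so we may use $\mu$ in place of $\cH^m$ in \eqref{eq:beta} and \eqref{eq:main}.

The next lemma is the Gauss--Green formula for $E$. For more on the relation between cone conditions and normals, see \cite{FSS11,MV}.

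\begin{lemma}\label{lem:normal}
There are a constant $M=M(n,\lambda)$ and a Borel map $\nu\from\Gamma\to\R^{2n}$ such that $|\nu|\le M$, $\nu\cdot Y=1$, and
\begin{equation}\label{eq:GG}
\int_ED_w\Phi=-\int\Phi\,(\nu\cdot w)\ud\mu\qquad\text{for all }w\in\R^{2n},\ \Phi\in C_c^\infty(\H_n).
\end{equation}
\end{lemma}

\begin{proof}
The distribution $\Lambda_w(\Phi)=-\int_ED_w\Phi$ is linear in $w$, and $\Lambda_Y=\mu$ by \eqref{eq:fubini}. If $w\in C$ is horizontal and $t>0$, then $Ew^t\subset E$, so for $\Phi\ge0$,
$$\int_E\Phi(hw^t)\ud h=\int_{Ew^t}\Phi\le\int_E\Phi.$$
Differentiating at $t=0$ shows that $\Lambda_w$ is a positive distribution, hence a measure.

Let $\epsilon=(1-\lambda)/2$ and let $e\ne Y$ be a coordinate vector of $\R^{2n}$. Then $Y\pm\epsilon e\in C$, so $\mu\pm\epsilon\Lambda_e$ are positive measures whose sum is $2\mu$. By the Radon--Nikodym theorem, $\Lambda_e=\nu_e\mu$ with $|\nu_e|\le\epsilon^{-1}$. We take these functions, together with $\nu_Y=1$, as the coordinates of $\nu$.
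\end{proof}

These constructions respect translation and scaling. If $T(h)=\delta_{1/r}(p^{-1}h)$, then $T\Gamma$ is an intrinsic $\lambda$--Lipschitz graph with epigraph $TE$, measure $r^{-m}T_*\mu$, and normal $\nu\circ T^{-1}$.

\section{Oscillation of the normal}\label{sec:alpha}

For $p\in\Gamma$ and $r>0$, let $\cT(p,r)$ be the set of $r^{-1}$--Lipschitz functions $\psi\from(\Gamma,d)\to\R$ with compact support in $B(p,r)$ and $\int\psi\ud\mu=0$. Such functions satisfy $|\psi|\le2$. Define
$$\alpha(p,r)=\sup_{\psi\in\cT(p,r)}r^{-m}\left|\int\psi\,\nu\ud\mu\right|.$$
Then $r^{m+1}\alpha(p,r)$ is the supremum of $|\int\psi\,\nu\ud\mu|$ over $1$--Lipschitz functions of mean zero with compact support in $B(p,r)$. This quantity is lower semicontinuous in $(p,r)$ and is monotone under inclusion of balls.

The following lemma uses only \eqref{eq:regular} and the boundedness of $\nu$. It is a form of the $L_2$ bound for the intrinsic square function \cite{Wilson,ZK}.

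\begin{lemma}\label{lem:carleson}
For all $p_0\in\H_n$ and $R>0$,
$$\int_0^R\int_{B(p_0,R)}\alpha(p,r)^2\ud\mu(p)\frac{\ud r}{r}\lesssim R^m.$$
\end{lemma}

\begin{proof}
For $k\ge0$, choose a maximal $2^{-k}R$--separated set $\cN_k\subset B(p_0,R)\cap\Gamma$. List the balls $B(p,2^{1-k}R)$, with $k\ge0$ and $p\in\cN_k$, as $B_i=B(p_i,r_i)$. They all lie in $B(p_0,3R)$. Each ball $B(p,r)$ occurring in the integral is contained in some $B_i$ with $2r\le r_i<4r$, and then $\alpha(p,r)\lesssim\alpha(p_i,r_i)$. So the integral is $\lesssim\sum_ir_i^m\alpha(p_i,r_i)^2$.

It therefore suffices to prove that, for any $\psi_i\in\cT(p_i,r_i)$ and any finite set of indices,
\begin{equation}\label{eq:bessel}
\sum_ir_i^{-m}\langle g,\psi_i\rangle^2\lesssim\|g\|_2^2\qquad\text{for all }g\in L_2(\mu),
\end{equation}
since we can then take $g$ to be each coordinate of $\nu\mathbf{1}_{B(p_0,3R)}$. By duality, \eqref{eq:bessel} is equivalent to the bound $\|\sum_ic_i\psi_i\|_2^2\lesssim\sum_ic_i^2r_i^m$ for all real $c_i$.

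For $l\ge0$, let $I_l$ be the set of pairs $(i,j)$ such that $r_j=2^{-l}r_i$ and $B_i\cap B_j\ne\emptyset$. Since $\psi_j$ has mean zero, every such pair satisfies
$$|\langle\psi_i,\psi_j\rangle|=\left|\int\bigl(\psi_i-\psi_i(p_j)\bigr)\psi_j\ud\mu\right|\lesssim2^{-l}r_j^m.$$
By \eqref{eq:regular} and the separation of the centers, a given $j$ is the second entry of $\lesssim1$ pairs in $I_l$, and a given $i$ is the first entry of $\lesssim2^{lm}$ pairs. Hence
\begin{equation*}
\Bigl\|\sum_ic_i\psi_i\Bigr\|_2^2\lesssim\sum_{l=0}^\infty2^{-l}\sum_{(i,j)\in I_l}(c_i^2+c_j^2)\,r_j^m\lesssim\sum_{l=0}^\infty2^{-l}\sum_ic_i^2r_i^m=2\sum_ic_i^2r_i^m.\qedhere
\end{equation*}
\end{proof}

\section{Proof of the strong geometric lemma}\label{sec:main}

Fix a nonnegative function $\phi\in C_c^\infty(V_0)$, supported in $B(\zero,1-\lambda)$, with $\int_{V_0}\phi=1$ and $\phi(-v)=\phi(v)$. For $p\in\Gamma$ and $r>0$, let
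$$\phi_{p,r}(h)=r^{-m}\phi\bigl(\delta_{1/r}\Pi(p^{-1}h)\bigr),\qquad h\in\H_n.$$
This function is smooth, and $\phi_{p,r}(hY^t)=\phi_{p,r}(h)$. Since $h\mapsto\Pi(p^{-1}h)$ sends $\mu$ to Lebesgue measure, $\phi_{p,r}\mu$ is a probability measure. By \eqref{eq:proj}, the restriction $\phi_{p,r}|_\Gamma$ has compact support in $B(p,r)$. We define the \emph{average normal} and the \emph{center of mass}, both in $\R^{2n}$, by
$$a(p,r)=\int\nu\,\phi_{p,r}\ud\mu,\qquad b(p,r)=\int\pi\,\phi_{p,r}\ud\mu.$$
They satisfy
\begin{equation}\label{eq:ab}
a(p,r)\cdot Y=1,\quad|a(p,r)|\le M,\quad|b(p,r)-\pi(p)|\le r,\quad b(p,r)-\pi(p)\in\R Y.
\end{equation}
The first three properties are immediate. For the last, write
$$\pi(h)-\pi(p)=\pi\bigl(\Pi(p^{-1}h)\bigr)+y_n(p^{-1}h)Y.$$
The integral of the first term against $\phi_{p,r}\mu$ is $r\int_{V_0}\pi\,\phi$, which vanishes because $\phi$ is even.

In Section~\ref{sec:centers}, we show that the center of mass barely moves in the direction of the average normal.

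\begin{prop}\label{prop:centers}
Let $n\ge2$. There is a constant $K=K(n,\lambda)\ge2$ such that if $p,q\in\Gamma$, $d(p,q)\le r$, and $r/2\le s\le r$, then
$$\bigl|a(p,r)\cdot\bigl(b(q,s)-b(p,r)\bigr)\bigr|\lesssim r\,\alpha(p,Kr).$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Proposition~\ref{prop:centers} twice. First, take $p=q$ and $s=r/2$. By \eqref{eq:ab}, the vector $b(q,r/2)-b(q,r)$ is a multiple of $Y$ and $a(q,r)\cdot Y=1$, so
$$|b(q,r/2)-b(q,r)|\lesssim r\,\alpha(q,Kr)$$
for all $q\in\Gamma$ and $r>0$. Since $b(q,2^{-k}r)\to\pi(q)$ as $k\to\infty$, it follows that
\begin{equation}\label{eq:telescope}
|\pi(q)-b(q,r)|\lesssim r\sum_{k=0}^\infty2^{-k}\alpha(q,2^{-k}Kr).
\end{equation}

Next, fix $p\in\Gamma$ and $r>0$, write $a=a(p,r)$, and consider the vertical plane
$$L=\{h\in\H_n:a\cdot(\pi(h)-b(p,r))=0\}.$$
Let $q\in B(p,r)\cap\Gamma$ and $t=a\cdot(\pi(q)-b(p,r))$. Then $qY^{-t}\in L$, so
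$$d(q,L)\le|t|\le\bigl|a\cdot\bigl(b(q,r)-b(p,r)\bigr)\bigr|+M|\pi(q)-b(q,r)|.$$
Proposition~\ref{prop:centers} with $s=r$ bounds the first term, and \eqref{eq:telescope} bounds the second. This proves \eqref{eq:pointwise}.

Square \eqref{eq:pointwise}, apply the Cauchy--Schwarz inequality to the sum, and integrate in $q$ to get
$$\beta_\Gamma(p,r)^2\lesssim\alpha(p,Kr)^2+\sum_{k=0}^\infty2^{-k}r^{-m}\int_{B(p,r)}\alpha(q,2^{-k}Kr)^2\ud\mu(q).$$
For $r\le R$, Fubini's theorem and \eqref{eq:regular} now give
$$\int_{B(p_0,R)}\beta_\Gamma(p,r)^2\ud\mu(p)\lesssim\sum_{k=0}^\infty2^{-k}\int_{B(p_0,2R)}\alpha(q,2^{-k}Kr)^2\ud\mu(q).$$
We integrate against $\mathrm{d}r/r$ and substitute $\rho=2^{-k}Kr$ in the $k$th term. By Lemma~\ref{lem:carleson},
\begin{equation*}
\int_0^R\int_{B(p_0,R)}\beta_\Gamma(p,r)^2\ud\mu(p)\frac{\ud r}{r}\lesssim\int_0^{KR}\int_{B(p_0,KR)}\alpha(q,\rho)^2\ud\mu(q)\frac{\ud\rho}{\rho}\lesssim R^m.\qedhere
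\end{equation*}
\end{proof}

\section{Comparing centers of mass}\label{sec:centers}

It remains to prove Proposition~\ref{prop:centers}. Replacing $\Gamma$ by its image under $h\mapsto\delta_{1/r}(p^{-1}h)$ leaves $a$ and $\alpha$ unchanged on corresponding balls and divides differences of centers of mass by $r$. So we may assume that $p=\zero\in\Gamma$ and $r=1$. Let
$$a=a(\zero,1),\qquad\ell(h)=a\cdot\pi(h),\qquad P=\ker\ell\subset\R^{2n+1},$$
and note that $\ell(hY^t)=\ell(h)+t$.

The first lemma says that $E$ is almost invariant under Euclidean translations along the vertical plane $P$. Its proof is the only place where we need $n\ge2$.

\begin{lemma}\label{lem:invariant}
Let $K\ge2$, let $\Phi\in C_c^\infty(B(\zero,K))$, and let $e\in P$ be a Euclidean unit vector. Then
$$\left|\int_E\partial_e\Phi\right|\lesssim_K\alpha(\zero,K)\|\Phi\|_{C^2}.$$
\end{lemma}

\begin{proof}
Let $\psi$ be the restriction to $\Gamma$ of $\Phi-(\int\Phi\ud\mu)\,\phi_{\zero,1}$. It has mean zero and compact support in $B(\zero,K)$. Its Lipschitz constant is $\lesssim_K\|\Phi\|_{C^1}$, because on $\Gamma$ the function $\phi_{\zero,1}$ agrees with its product with a fixed smooth cutoff. If $w\in\R^{2n}$ is a unit vector orthogonal to $a$, then $\int\phi_{\zero,1}\,(\nu\cdot w)\ud\mu=a\cdot w=0$. So by \eqref{eq:GG},
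\begin{equation}\label{eq:horizontal}
\left|\int_ED_w\Phi\right|=\left|\int\psi\,(\nu\cdot w)\ud\mu\right|\lesssim_K\alpha(\zero,K)\|\Phi\|_{C^1}.
\end{equation}

Let $J(x,y)=(-y,x)$ for $x,y\in\R^n$. Since $n\ge2$, there is a unit vector $u\in\R^{2n}$ orthogonal to both $a$ and $Ja$. Then $u$ and $Ju$ are orthogonal to $a$, and $\Omega(u,Ju)=1$. By \eqref{eq:commutator},
$$\partial_Z\Phi=D_u(D_{Ju}\Phi)-D_{Ju}(D_u\Phi).$$
Applying \eqref{eq:horizontal} to the functions $D_{Ju}\Phi$ and $D_u\Phi$ proves the lemma for $e=Z$.

For a horizontal unit vector $w$ orthogonal to $a$, formula \eqref{eq:D} gives
$$\partial_w\Phi=D_w\Phi-\partial_Z\bigl(\tfrac12\Omega(\pi(\cdot),w)\,\Phi\bigr),$$
so the case $e=w$ follows from \eqref{eq:horizontal} and the case $e=Z$. The general case follows by linearity.
\end{proof}

The second lemma is the usual construction of compactly supported primitives, with a parameter.

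\begin{lemma}\label{lem:primitive}
Let $e_0,\dots,e_{2n}$ be an orthonormal basis of $\R^{2n+1}$ with $e_1,\dots,e_{2n}\in P$, let $t_0,\dots,t_{2n}$ be the corresponding coordinates, and let $Q=\{\max_j|t_j|<\rho\}$, where $\rho\ge1$. If $F\in C_c^\infty(Q)$ has integral zero on every level set of $\ell$, then $F=\sum_{j=1}^{2n}\partial_{e_j}\Phi_j$ for some $\Phi_j\in C_c^\infty(Q)$ with $\|\Phi_j\|_{C^2}\lesssim_\rho\|F\|_{C^2}$.
\end{lemma}

\begin{proof}
Fix $\theta\in C_c^\infty((-1,1))$ with integral $1$. Let $F_0=F$, and for $1\le j\le2n$, let $F_j=\theta(t_j)\int_\R F_{j-1}\ud t_j$. The hypothesis says that $F_{2n}=0$, so $F=\sum_j(F_{j-1}-F_j)$. The $j$th term has integral zero on each line parallel to $e_j$, so its primitive $\Phi_j$ in the variable $t_j$, taken from $-\infty$, has compact support in $Q$. The norm bounds follow by differentiating under the integral signs.
\end{proof}

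\begin{proof}[Proof of Proposition~\ref{prop:centers}]
Let $g=\phi_{q,s}-\phi_{\zero,1}$. Then $g(hY^t)=g(h)$, the restriction $g|_\Gamma$ vanishes outside $B(\zero,2)$, and
$$\int g\ud\mu=0,\qquad\int\ell g\ud\mu=a\cdot\bigl(b(q,s)-b(\zero,1)\bigr).$$
We must bound the last integral. Fix $\eta\in C_c^\infty(\R)$ with $\eta=1$ on $[-2M,2M]$, and let $F=(\eta\circ\ell)\,g$. Thus
$$F(hY^t)=\eta(\ell(h)+t)\,g(h)\qquad\text{for }h\in\Gamma,\ t\in\R.$$
If $h\in\Gamma$ and $g(h)\ne0$, then $|\ell(h)|\le2M$, so $\int_0^\infty\eta(\ell(h)+t)\ud t=\int_0^\infty\eta-\ell(h)$. By \eqref{eq:fubini},
\begin{equation}\label{eq:moment}
\int_EF=\int\Bigl(\int_0^\infty\eta-\ell(h)\Bigr)g(h)\ud\mu(h)=-\int\ell g\ud\mu.
\end{equation}

We check that Lemma~\ref{lem:primitive} applies to $F$. For every continuous $\chi\from\R\to\R$, \eqref{eq:fubini} gives
$$\int_{\H_n}(\chi\circ\ell)\,F=\Bigl(\int_\R\chi\eta\Bigr)\Bigl(\int g\ud\mu\Bigr)=0,$$
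so $F$ has integral zero on every level set of $\ell$. If $h\in\Gamma$ and $F(hY^t)\ne0$, then $\|h\|<2$ and $\ell(h)+t\in\supp\eta$, so $|t|\lesssim1$. Hence $F$ is supported in a Euclidean ball about $\zero$ of some radius $\rho=\rho(n,\lambda)\ge1$. Finally, $\|F\|_{C^2}\lesssim1$, because the formula for $F$ is jointly smooth in the variable and the parameters $(a,q,s)$, and these lie in the compact set given by $|a|\le M$, $\|q\|\le1$, $1/2\le s\le1$.

Choose $K=K(n,\lambda)\ge2$ so that $B(\zero,K)$ contains the Euclidean ball of radius $\sqrt{m}\,\rho$ about $\zero$, and hence the cube $Q$. Lemma~\ref{lem:primitive} gives $F=\sum_j\partial_{e_j}\Phi_j$ with $e_j\in P$, $\Phi_j\in C_c^\infty(B(\zero,K))$, and $\|\Phi_j\|_{C^2}\lesssim1$. By \eqref{eq:moment} and Lemma~\ref{lem:invariant},
\begin{equation*}
\bigl|a\cdot\bigl(b(q,s)-b(\zero,1)\bigr)\bigr|=\left|\int_EF\right|\le\sum_{j=1}^{2n}\left|\int_E\partial_{e_j}\Phi_j\right|\lesssim\alpha(\zero,K).\qedhere
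\end{equation*}
\end{proof}

\end{document}
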